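\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\mathrm d}
\newcommand{\TV}[1]{\|#1\|_{\mathrm{TV}}}
\newcommand{\Mo}[1]{\|#1\|_{\mathcal M_\lambda}}

\begin{document}

\title[A Stroock--Varadhan theorem for L\'evy noise]{A Stroock--Varadhan theorem for L\'evy noise without scaling: Maximal Estimate, Martingale Problem, Stability, and Counterexamples}
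\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\dd X_t=\sigma(X_{t-})\,\dd Z_t$ in $\bR^d$, where $Z$ is a L\'evy process and $\sigma$ is only bounded, continuous and invertible.

We prove existence and uniqueness in law under one condition on the noise: up to a compound Poisson part, the law of $AZ$ at an independent exponential time is H\"older continuous in the matrix $A$, in total variation and uniformly in the rate. No scaling, symmetry or density is required of the L\'evy measure. The condition holds for every subordinate Brownian motion, every isotropic unimodal L\'evy process, and every subordinate of a nondegenerate strictly stable process.

The proof rests on a maximal estimate in a Morrey space determined by the noise. This also gives a Krylov-type estimate, and a stability estimate for which our condition is necessary and sufficient.

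Finally, we show that continuity and invertibility alone do not suffice. Uniqueness in law fails for a rotation invariant noise in every dimension, and for two independent variance gamma processes in the plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

\subsection{Motivation and goals}

Let $Z$ be a L\'evy process in $\bR^d$, $d\ge1$, and consider
\begin{equation}\label{sde}
\dd X_t=\sigma(X_{t-})\,\dd Z_t .
\end{equation}
When $Z$ is a Brownian motion, the theorem of Stroock and Varadhan \cite{SV} says that \eqref{sde} has exactly one solution in law as soon as $\sigma$ is bounded, continuous and invertible. We ask for which other noises this remains true.

Equation \eqref{sde} motivates the recent paper of Choi, Kang and Park \cite{CKP}. There $Z$ is a subordinate Brownian motion with Bernstein function $\phi$ and jump density $j$, and the generator of \eqref{sde} is viewed as an operator with kernel $a(x,y)j(|y|)$. They prove weighted $L_p$ estimates, well-posedness of the martingale problem and a Krylov-type estimate. They assume that $a$ is H\"older continuous in $x$ and that $\phi$ has weak scaling with exponents in $(0,1)$.

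Both assumptions are tied to that framework. For general kernels $a$, $L_p$ estimates are now known under a square-Dini condition, and they can fail for rougher kernels \cite{DJK}; see also \cite{Ryu}. For slowly growing $\phi$, no Krylov-type estimate holds in any Muckenhoupt weighted Lebesgue space; see Remark \ref{rem:lp}.

We remove both assumptions for equation \eqref{sde}, and we treat noises far from subordinate Brownian motion at the same time. The paper has four parts.
\begin{enumerate}[1.]
\item We prove a \emph{maximal estimate} for the family of frozen generators, in a Morrey norm built from the noise.
\item We deduce our main result, the \emph{well-posedness of \eqref{sde} for every bounded, continuous and invertible $\sigma$}, together with a Krylov-type estimate. The only hypothesis on the noise is a stability property of \eqref{sde} with \emph{constant} coefficients.
\item We \emph{verify the hypothesis} for large classes of noises, including the subordinate Brownian motions of all Bernstein functions.
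\item We give \emph{counterexamples} which show that some hypothesis of this kind is needed.
\end{enumerate}

\subsection{Setting}

\subsubsection*{Notation}
For a matrix $A$, put $|A|=\max_{i,j}|A_{ij}|$. Let
$$
\cK_\varepsilon:=\{A\in\bR^{d\times d}:|A-I|\le\varepsilon\},\qquad \cK:=\cK_{1/(2d)} .
$$
For $A\in\cK$, both $|Ax|$ and $|A^Tx|$ lie between $|x|/2$ and $3|x|/2$. For a finite signed measure $k$, we write $\TV{k}$ for its total variation norm, $A_\#k$ for its image under $A$, and $\tau_hk=k*\delta_h$. We also set
$$
\hat k(\xi):=\int e^{i\xi\cdot y}\,k(\dd y),\qquad k\star f(x):=\int f(x+y)\,k(\dd y).
$$
Absolutely continuous measures are identified with their densities. The space $C_b^\infty$ consists of the smooth functions all of whose derivatives, including the function itself, are bounded.

\subsubsection*{L\'evy processes and their generators}
Let $L$ be a L\'evy process with triplet $(b,Q,\nu)$ and exponent $\psi$, so that $\bE e^{i\xi\cdot L_t}=e^{-t\psi(\xi)}$. For a matrix $A$, the generator of $AL$ on $C_b^\infty$ is
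\begin{align*}
\cL_Au(x)={}&Ab\cdot\nabla u(x)+\tfrac12\operatorname{tr}\bigl(AQA^TD^2u(x)\bigr)\\
&+\int\bigl(u(x+Ay)-u(x)-Ay\cdot\nabla u(x)\mathbf 1_{\{|y|\le1\}}\bigr)\,\nu(\dd y),
\end{align*}
and $\cL:=\cL_I$. These operators preserve $C_b^\infty$ and commute with each other and with translations. The function $\cL_Au(x)$ is jointly continuous in $(A,x)$, and bounded for bounded $A$.

Set $\Psi(R):=\sup_{|\xi|\le R}|\psi(\xi)|$. This function is continuous and nondecreasing, and $\Psi(0)=0$. It is bounded exactly when $L$ is a compound Poisson process, a term which includes the zero process. Since $|\psi|^{1/2}$ is even and subadditive,
\begin{equation}\label{doubling}
\Psi(sR)\le4s^2\Psi(R),\qquad s\ge1,\ R>0 .
\end{equation}
Let $T_\lambda$ denote an independent exponential time of rate $\lambda$, and let $g_\lambda$ be the law of $L_{T_\lambda}$. Then $\hat g_\lambda=\lambda/(\lambda+\psi)$, and $\lambda^{-1}g_\lambda\star{}$ is the inverse of $\lambda-\cL$ on $C_b^\infty$.

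\begin{assumption}[$\theta$]\label{H}
There are $\theta\in(0,1]$ and $c_0>0$ such that
$$
\TV{A_\#g_\lambda-g_\lambda}\le c_0|A-I|^\theta\qquad\text{for all }A\in\bR^{d\times d}\text{ and }\lambda\ge1 .
$$
\end{assumption}

In words, one observation of the noise at a small time cannot distinguish nearby matrices.

\begin{defn}
A L\'evy process $Z$ is \emph{admissible} if it has the law of $L+L'$, where $L$ satisfies Assumption \ref{H} and $L'$ is an independent compound Poisson process.
\end{defn}

\subsubsection*{Morrey norms associated with the noise}
Let $L$ satisfy Assumption \ref{H}$(\theta)$, and fix
$$
p:=4d^2/\theta,\qquad \gamma:=\theta/32 .
$$
For a Borel function $f$, $r>0$ and $\lambda\ge1$, define
$$
[f]_r:=\sup_x\Bigl(\frac1{|B_r|}\int_{B_r(x)}|f|^p\Bigr)^{1/p},\qquad
\Mo f:=\sup_{r>0}\Bigl(1+\frac{\Psi(1/r)}\lambda\Bigr)^{-\gamma}[f]_r .
$$
This norm is monotone in $|f|$, and different values of $\lambda$ give equivalent norms. Moreover,
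\begin{equation}\label{basic}
\Mo f\le\|f\|_{L_\infty},\qquad \Mo{k\star f}\le\TV k\,\Mo f .
\end{equation}

\subsection{A maximal estimate for the frozen generators}

\begin{thm}\label{thm:max}
Suppose that $L$ satisfies Assumption \ref{H}$(\theta)$ and is not a compound Poisson process. Then, for all $\lambda\ge1$, $\delta>0$ and $u\in C_b^\infty$,
\begin{align}
\lambda\|u\|_{L_\infty}&\le C\Mo{\lambda u-\cL u},\label{embed}\\
\Bigl\|\sup_{A,B\in\cK,\ |A-B|\le\delta}|\cL_Au-\cL_Bu|\Bigr\|_{\mathcal M_\lambda}&\le C\delta^{\theta/4}\Mo{\lambda u-\cL u}.\label{max}
\end{align}
Here $C$ depends only on $d$, $\theta$ and $c_0$.
\end{thm}

The supremum in \eqref{max} is inside the norm, so the estimate applies to any measurable choice $A=\sigma(x)$. The proof uses the identity
\begin{equation}\label{log}
\log\frac{\lambda+\psi(A^T\xi)}{\lambda+\psi(B^T\xi)}=\int_\lambda^\infty\bigl(\hat g_\mu(B^T\xi)-\hat g_\mu(A^T\xi)\bigr)\frac{\dd\mu}\mu .
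\end{equation}
Under Assumption \ref{H}, the right side is the symbol of a Calder\'on--Zygmund operator, however irregular the L\'evy measure is. We recover the generators by exponentiating this operator.

Several ingredients have precedents. Identity \eqref{log} is a form of the classical formula for the L\'evy measure of $g_\lambda$ in fluctuation theory \cite[Chapter VI]{Ber}. Measuring scales by $\Psi$ follows the intrinsic scaling of Kassmann and Mimica \cite{KM}. For singular integrals on generalized Morrey spaces, see Nakai \cite{Nak}. Controlling a supremum over a frozen parameter by taking $p$ large is in the spirit of Mikulevi\v cius and Pragarauskas \cite{MP} and Zhang \cite{Zha}.

\subsection{Martingale problems, Krylov-type estimates and stability}

Let $\cG_A$ be the generator of $AZ$. For a bounded Borel $\sigma$, set $\cG^\sigma u(x):=\cG_{\sigma(x)}u(x)$.

\begin{defn}
A c\`adl\`ag process $X$ \emph{solves the martingale problem for $\sigma$} if $u(X_t)-\int_0^t\cG^\sigma u(X_s)\,\dd s$ is a martingale for every $u\in C_b^\infty$. The problem is \emph{well posed} if, for each initial law, a solution exists and its law is unique.
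\end{defn}

The laws of these solutions are exactly the laws of the weak solutions of \eqref{sde}; see \cite{Kur}.

\begin{thm}[Well-posedness, strong Markov property, and a Krylov-type estimate]\label{thm:main}
Let $Z$ be admissible. Let $\sigma:\bR^d\to\bR^{d\times d}$ be bounded and continuous, with $\det\sigma(x)\ne0$ for all $x$.
\begin{enumerate}[(i)]
\item The martingale problem for $\sigma$ is well posed. Equivalently, \eqref{sde} has a weak solution for each initial law, and it is unique in law.
\item The laws $\bP_x$ of the solutions started from $x\in\bR^d$ form a strong Markov family.
\item Suppose also that $Z$ is not a compound Poisson process, $\sigma$ is uniformly continuous and $\sigma^{-1}$ is bounded. Then for each $T>0$ there is $C=C(Z,\sigma,T)$ such that
$$
\sup_x\bE_x\int_0^T|f(X_t)|\,\dd t\le C\|f\|_{\mathcal M_1}
$$
for all Borel $f$. The norm is the one associated with the component $L$ of $Z$.
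\end{enumerate}
\end{thm}

\begin{rem}\label{rem:lp}
If $\Psi(R)\ge cR^\alpha$ for large $R$ and some $\alpha>0$, then H\"older's inequality gives $\|f\|_{\mathcal M_1}\le C\|f\|_{L_q}$ for $q\ge\max\{p,d/(\alpha\gamma)\}$. In that case (iii) contains an estimate of the usual form.

In general there is no such estimate, even for $\sigma=I$. By \eqref{classical} below, $\bP(|L_t|\le r)\ge1/2$ for $t\le c/\Psi(1/r)$. If $\psi(\xi)=\log(1+|\xi|^2)$, the expected time spent in $B_r$ is therefore at least $c/\log(1/r)$ for small $r$. On the other hand, $\|\mathbf 1_{B_r}\|_{L_q(w)}$ decays like a power of $r$ for every $q<\infty$ and every Muckenhoupt weight $w$.
\end{rem}

The next theorem identifies the exact role of Assumption \ref{H}.

\begin{thm}[Stability]\label{thm:stab}
Let $Z=L$ be a L\'evy process that is not compound Poisson. The following are equivalent.
\begin{enumerate}[(i)]
\item $L$ satisfies Assumption \ref{H} for some $\theta$.
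\item There are $\varepsilon,\vartheta,C>0$ with the following property. If $\sigma_1,\sigma_2:\bR^d\to\cK_\varepsilon$ are Borel and $X^i$ solves the martingale problem for $\sigma_i$ from $x_i$, then for all $\lambda\ge1$,
$$
\TV{\operatorname{Law}(X^1_{T_\lambda})-\operatorname{Law}(X^2_{T_\lambda})}
\le C\sup_x|\sigma_1-\sigma_2|^\vartheta+C\Bigl(\frac{\lambda}{\Psi(1/|x_1-x_2|)}\Bigr)^{\vartheta}.
$$
The last term is read as $0$ when $x_1=x_2$.
\end{enumerate}
\end{thm}

Equations with a nondegenerate Gaussian part were treated by Komatsu \cite{Kom} and Stroock \cite{Str}. For pure jump noise and merely continuous $\sigma$, Bass and Chen \cite{BC} proved uniqueness in law when the coordinates of $Z$ are independent symmetric stable processes with a common index. Zhang \cite{Zha} and Chen and Zhang \cite{CZ} treated L\'evy measures comparable to nondegenerate stable ones, possibly singular. These are the closest results to Theorem \ref{thm:main} that we know.

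Beyond a fixed stable order, the pure jump results that we know impose a quantitative modulus of continuity. Kulczycki, Kulik and Ryznar \cite{KKR} treat \eqref{sde} with H\"older coefficients and independent coordinates under weak scaling. The paper \cite{CKP} was described above, and Hu and Zhao \cite{HZ} treat kernels of low singularity.

Some of these papers allow drifts, time dependence or general jump intensities, which we do not consider. We also do not claim that Assumption \ref{H} is necessary for uniqueness alone.

\subsection{Admissible noises}

A L\'evy process is \emph{isotropic unimodal} if each of its one-time laws is the sum of a possible atom at $0$ and a radially nonincreasing density; see \cite{Wat}.

\begin{thm}\label{thm:ex}
Each of the following processes is admissible, and so is any finite independent sum of them.
\begin{enumerate}[(i)]
\item An isotropic unimodal L\'evy process. Here Assumption \ref{H} holds with $\theta=1$ and $c_0=c_0(d)$.
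\item The process $Y_{S_t}$, where $Y$ is strictly $\alpha$-stable, $0<\alpha\le2$, with $\operatorname{Re}\psi_Y(\xi)>0$ for $\xi\ne0$, and $S$ is an arbitrary independent subordinator.
\item A L\'evy process whose exponent satisfies, for some $\alpha,c,R_0>0$,
$$
\operatorname{Re}\psi(\xi)\ge c\Psi(|\xi|)>0\quad(|\xi|\ge R_0),\qquad \Psi(sR)\ge cs^\alpha\Psi(R)\quad(s\ge1,\ R\ge R_0).
$$
\end{enumerate}
\end{thm}

Class (iii) contains every process with a nondegenerate Gaussian part. It also contains every process with $\operatorname{Re}\psi\asymp|\psi|\asymp|\xi|^\alpha$ at infinity, however singular its L\'evy measure. Classes (i) and (ii) involve no scaling condition on the noise. In the setting of \cite{CKP}, we obtain the following.

\begin{corollary}
Let $\phi$ be any Bernstein function with $\phi(0+)=0$, and let $Z$ be the associated subordinate Brownian motion. Then \eqref{sde} has a weak solution, unique in law, for every initial law and every bounded, continuous and invertible $\sigma$.
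\end{corollary}

\subsection{Failure of uniqueness for other noises}

\begin{thm}\label{thm:counter}
Let $Z$ be the sum of its jumps, with one of the following L\'evy measures.
\begin{enumerate}[(a)]
\item $d\ge1$, and $\nu$ is the sum over $k\ge1$ of the uniform probability measures on the spheres $\{|y|=e^{-k}\}$.
\item $d=2$, and $\nu$ has density $e^{-|y|}/|y|$ on each coordinate axis. Thus the coordinates of $Z$ are independent subordinate Brownian motions with $\phi(r)=\log(1+r)$.
\end{enumerate}
Then for each $\varepsilon>0$ there is a continuous $\sigma:\bR^d\to\cK_\varepsilon$, smooth away from the origin, for which \eqref{sde} has two weak solutions from $0$ with mutually singular laws. In case (a) the matrix $\sigma(x)$ is a multiple of $I$, and in case (b) it is a rotation.
\end{thm}

Case (a) shows that unimodality cannot be dropped from Theorem \ref{thm:ex}(i). Case (b) shows that the theorem of Bass and Chen \cite{BC} becomes false when stable coordinates are replaced by variance gamma coordinates. Failure of \emph{pathwise} uniqueness for stable noise is known from \cite{BBC}. The failure here is in law.

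\section{Proof of the maximal estimate: Theorem \ref{thm:max}}

In this section $L$ satisfies Assumption \ref{H}$(\theta)$, $\Psi$ is unbounded, and $C=C(d,\theta,c_0)$. We write
$$
g_\lambda^A:=A_\#g_\lambda,\qquad \psi_A(\xi):=\psi(A^T\xi),\qquad \kappa:=\theta/8 .
$$
Note that $\gamma=\kappa/4$.

\subsection{Preliminaries}

Every probability measure $\pi$ satisfies the truncation and concentration inequalities
\begin{equation}\label{classical}
\pi(\{|x|>r\})\le C\sup_{|\xi|\le1/r}|1-\hat\pi(\xi)|,\qquad
\pi(B_r)\le Cr^d\int_{|\xi|\le1/r}|\hat\pi(\xi)|\,\dd\xi .
\end{equation}
For the first, average $1-\cos(\xi\cdot x)$ over $|\xi|\le1/r$. For the second, integrate a nonnegative majorant of $\mathbf 1_{B_r}$ whose Fourier transform is supported in $B_{1/r}$.

We also use the following classical result.

\begin{thm}[{Calder\'on--Zygmund theorem; \cite[Section 5.3]{Gra}}]\label{CZ}
Suppose that $K\in L_1(\bR^d)$, $|\hat K|\le a$, and $\int_{|x|>2|h|}|K(x-h)-K(x)|\,\dd x\le a$ for all $h\neq0$. Then $\|K\star f\|_{L_p}\le C(d,p)\,a\|f\|_{L_p}$ for $1<p<\infty$.
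\end{thm}

The first lemma shows that Assumption \ref{H} forces $g_\lambda$ to live at the spatial scales $r$ with $\Psi(1/r)\approx\lambda$, and to be regular below them.

\begin{lem}\label{lem:g}
Let $\lambda\ge1$ and $A\in\cK$. Then, for $\xi,h\ne0$ and $r>0$,
\begin{gather}
|1-\hat g^A_\lambda(\xi)|\le\frac{C\Psi(|\xi|)}\lambda,\qquad |\hat g^A_\lambda(\xi)|\le\frac{C\lambda}{\Psi(|\xi|)},\label{g1}\\
g^A_\lambda(\{|x|>r\})\le\frac{C\Psi(1/r)}\lambda,\label{g2}\\
\TV{\tau_hg^A_\lambda-g^A_\lambda}\le C\Bigl(\frac\lambda{\Psi(1/|h|)}\Bigr)^{\kappa}.\label{g3}
\end{gather}
In particular, $g_\lambda^A$ is absolutely continuous.
\end{lem}

\begin{proof}
By \eqref{doubling} we may assume $A=I$. Since $\operatorname{Re}\psi\ge0$, we have $|\lambda+\psi|\ge\max\{\lambda,|\psi|\}$. This gives the first bound in \eqref{g1}, and \eqref{g2} follows from \eqref{classical}.

\textbf{Step 1.} We prove the second bound in \eqref{g1}.

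Choose $\delta_0\in(0,1)$ with $c_0\delta_0^\theta\le1/4$. Fix $\xi\ne0$ and let $\mu=1+|\psi(\xi)|$, so that $|\hat g_\mu(\xi)|\ge1/2$. If $|\zeta|\le\delta_0|\xi|$, then $\xi+\zeta=B^T\xi$ with $B=I+\xi\zeta^T/|\xi|^2\in\cK_{\delta_0}$. Assumption \ref{H} gives $|\hat g_\mu(\xi+\zeta)|\ge1/4$, and hence $|\psi(\xi+\zeta)|\le4\mu$. By subadditivity,
$$
|\psi(\zeta)|^{1/2}\le|\psi(\xi+\zeta)|^{1/2}+|\psi(\xi)|^{1/2}\le3\mu^{1/2}.
$$
Thus $\Psi(\delta_0|\xi|)\le9\mu$, and \eqref{doubling} yields $\Psi(|\xi|)\le C(1+|\psi(\xi)|)$. The bound follows, because $|\lambda+\psi|\ge(1+|\psi|)/2$.

\textbf{Step 2.} We estimate the mass of small balls.

For $|\xi|\le1/\rho$, Step 1 and \eqref{doubling} give
$$
|\hat g_\lambda(\xi)|\le|\hat g_\lambda(\xi)|^{1/4}\le C\bigl(\lambda/\Psi(1/\rho)\bigr)^{1/4}(\rho|\xi|)^{-1/2}.
$$
By \eqref{classical}, it follows that
\begin{equation}\label{smallball}
g_\lambda(B_\rho)\le C\bigl(\lambda/\Psi(1/\rho)\bigr)^{1/4}.
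\end{equation}

\textbf{Step 3.} We prove \eqref{g3}.

Let $\mathbf A$ be a random matrix, uniformly distributed on $\cK_\delta$, and put $\bar g=\bE[\mathbf A_\#g_\lambda]$. Then $\TV{\bar g-g_\lambda}\le c_0\delta^\theta$, and
$$
\bar g=\int\operatorname{Law}(\mathbf Ax)\,g_\lambda(\dd x).
$$
For $x\ne0$ we have $\mathbf Ax+h=(\mathbf A+hx^T/|x|^2)x$. The laws of $\mathbf A$ and $\mathbf A+hx^T/|x|^2$ differ by at most $C|h|/(\delta|x|)$ in total variation. Therefore, for every $\rho>0$,
$$
\TV{\tau_hg_\lambda-g_\lambda}\le2c_0\delta^\theta+\frac{C|h|}{\delta\rho}+2g_\lambda(B_\rho).
$$
We may assume that $z:=\lambda/\Psi(1/|h|)<1$. Take $\delta=z^{1/8}$ and $\rho=|h|/\delta^2$. By \eqref{doubling} and \eqref{smallball}, $g_\lambda(B_\rho)\le C(z\delta^{-4})^{1/4}=Cz^{1/8}$. This proves \eqref{g3}.

Finally, \eqref{g3} tends to $0$ as $h\to0$. So $g_\lambda$ is the limit of its mollifications in total variation, and it has a density.
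\end{proof}

\begin{lem}\label{lem:emb}
Let $\mu\ge\lambda\ge1$, and let $k\in L_1$ satisfy
$$
\|k\|_{L_1}\le a,\qquad \|\tau_hk-k\|_{L_1}\le a\bigl(\mu/\Psi(1/|h|)\bigr)^{\kappa/2}\quad\text{for all }h\neq0 .
$$
Then $\|k\star f\|_{L_\infty}\le Ca(\mu/\lambda)^\gamma\Mo f$ for every bounded Borel $f$.
\end{lem}

\begin{proof}
Fix a Schwartz function $\varphi$ with $\hat\varphi=1$ on $B_1$ and $\hat\varphi=0$ outside $B_2$. Put $\varphi_r=r^{-d}\varphi(\cdot/r)$. Covering $\bR^d$ by balls of radius $r$, we see that $\|\varphi_r\star f\|_{L_\infty}\le C[f]_r$.

By \eqref{doubling}, $\Psi(1/r)\le4(1+|y|)^2\Psi(1/(r|y|))$. Hence
$$
\|k-k*\varphi_r\|_{L_1}\le\int|\varphi(y)|\,\|k-\tau_{ry}k\|_{L_1}\,\dd y\le Ca\bigl(\mu/\Psi(1/r)\bigr)^{\kappa/2}.
$$
Choose $r_0>r_1>\cdots$ with $\Psi(1/r_n)=2^n\mu$. Set $k_0=k*\varphi_{r_0}$ and $k_n=k*\varphi_{r_n}-k*\varphi_{r_{n-1}}$ for $n\ge1$. Then $k=\sum_nk_n$ in $L_1$ and $\|k_n\|_{L_1}\le Ca2^{-n\kappa/2}$. Since $\hat k_n$ vanishes outside $B_{2/r_n}$, we have $k_n=k_n*\varphi_{r_n/2}$. Therefore
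$$
\|k_n\star f\|_{L_\infty}\le C\|k_n\|_{L_1}[f]_{r_n/2}\le Ca2^{-n\kappa/2}(2^n\mu/\lambda)^\gamma\Mo f .
$$
This is summable in $n$ because $\gamma<\kappa/2$.
\end{proof}

\subsubsection*{Organization of the proof of Theorem \ref{thm:max}}
The two lemmas above bound a truncation of \eqref{log} (Proposition \ref{prop:log}). Exponentiation then compares two frozen generators (Proposition \ref{prop:pair}). A chaining argument moves the supremum inside the norm.

\subsection{The logarithm of the resolvent}

\begin{prop}\label{prop:log}
Let $A,B\in\cK$ and $1\le\lambda<N<\infty$, and define
$$
K:=\int_\lambda^N(g^B_\mu-g^A_\mu)\,\frac{\dd\mu}\mu\in L_1 .
$$
Then $\Mo{K\star f}\le C|A-B|^{\theta/2}\Mo f$ for every bounded Borel $f$. The constant does not depend on $\lambda$ or $N$.
\end{prop}

\begin{proof}
Put $k_\mu=g^B_\mu-g^A_\mu$ and $\eta=|A-B|^{\theta/2}\le1$. Applying Assumption \ref{H} to $B^{-1}A$, we get $\|k_\mu\|_{L_1}\le C\eta^2$. Taking geometric means of this bound with those of Lemma \ref{lem:g}, we obtain
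\begin{gather}
|\hat k_\mu(\xi)|\le C\eta\min\bigl\{\Psi(|\xi|)/\mu,\ \mu/\Psi(|\xi|)\bigr\}^{1/2},\label{k1}\\
\int_{|x|>r}|k_\mu|\le C\eta\bigl(\Psi(1/r)/\mu\bigr)^{1/2},\label{k2}\\
\|\tau_hk_\mu-k_\mu\|_{L_1}\le C\eta\bigl(\mu/\Psi(1/|h|)\bigr)^{\kappa/2}.\label{k3}
\end{gather}

\textbf{Step 1.} The $L_p$ estimate.

For $\lambda\le M\le N$, let $K_M=\int_M^Nk_\mu\,\dd\mu/\mu$. By \eqref{k1}, $|\hat K_M|\le C\eta$. Given $h\ne0$, put $m=\Psi(1/|h|)$. Use \eqref{k3} for $\mu<m$, and \eqref{k2} with $r=|h|$ for $\mu>m$. This gives
$$
\int_{|x|>2|h|}|K_M(x-h)-K_M(x)|\,\dd x
\le C\eta\int_0^m\Bigl(\frac\mu m\Bigr)^{\kappa/2}\frac{\dd\mu}\mu+C\eta\int_m^\infty\Bigl(\frac m\mu\Bigr)^{1/2}\frac{\dd\mu}\mu\le C\eta .
$$
By Theorem \ref{CZ},
\begin{equation}\label{Lp}
\|K_M\star f\|_{L_p}\le C\eta\|f\|_{L_p},\qquad f\in L_p .
\end{equation}

\textbf{Step 2.} The estimate on a ball.

Fix $B_r(x)$ and take $M=\min\{N,\max\{\lambda,\Psi(1/r)\}\}$. Lemma \ref{lem:emb} and \eqref{k3} give
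$$
\|(K-K_M)\star f\|_{L_\infty}\le C\eta\Mo f\int_\lambda^M\Bigl(\frac\mu\lambda\Bigr)^\gamma\frac{\dd\mu}\mu
\le C\eta\Bigl(1+\frac{\Psi(1/r)}\lambda\Bigr)^\gamma\Mo f .
$$
If $M=N$, then $K_M=0$. Otherwise $M\ge\Psi(1/r)$, and \eqref{k2} gives $\int_{|y|>r}|K_M|\le C\eta$. On $B_r(x)$ we have
$$
|K_M\star f|\le\bigl|K_M\star(f\mathbf 1_{B_{2r}(x)})\bigr|+\bigl(|K_M|\mathbf 1_{\{|y|>r\}}\bigr)\star|f| .
$$
Apply \eqref{Lp} to the first term and Minkowski's inequality to the second. We find
$$
\Bigl(\frac1{|B_r|}\int_{B_r(x)}|K_M\star f|^p\Bigr)^{1/p}\le C\eta\bigl([f]_{2r}+[f]_r\bigr)\le C\eta\Bigl(1+\frac{\Psi(1/r)}\lambda\Bigr)^\gamma\Mo f .
$$
The proposition follows by adding the two bounds.
\end{proof}

\begin{prop}\label{prop:pair}
For $A,B\in\cK$, $\lambda\ge1$ and $u\in C_b^\infty$,
$$
\Mo{\cL_Au-\cL_Bu}\le C|A-B|^{\theta/2}\Mo{\lambda u-\cL u}.
$$
\end{prop}

\begin{proof}
Let $K$ be as in Proposition \ref{prop:log}, and let $E=\sum_{n\ge0}K^{*n}/n!$, where $K^{*0}=\delta_0$. This is a finite measure. Iterating Proposition \ref{prop:log}, we get
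\begin{equation}\label{exp}
\Mo{E\star f-f}\le\bigl(e^{C|A-B|^{\theta/2}}-1\bigr)\Mo f\le C|A-B|^{\theta/2}\Mo f .
\end{equation}
On the Fourier side,
$$
\hat E=\exp\int_\lambda^N\Bigl(\frac1{\mu+\psi_B}-\frac1{\mu+\psi_A}\Bigr)\dd\mu
=\frac{(\lambda+\psi_A)(N+\psi_B)}{(\lambda+\psi_B)(N+\psi_A)} .
$$
Hence $E*g^A_\lambda*g^B_N=g^B_\lambda*g^A_N$. Apply both sides to $(\lambda N)^{-1}(\lambda-\cL_A)(\lambda-\cL_B)(N-\cL_B)u$. The result is
$$
E\star(\lambda-\cL_B)u=g^A_N\star(1-N^{-1}\cL_B)(\lambda-\cL_A)u .
$$
As $N\to\infty$, $g_N^A$ converges weakly to $\delta_0$, so the right side converges uniformly to $(\lambda-\cL_A)u$. Using \eqref{exp} with $f=(\lambda-\cL_B)u$, we obtain
$$
\Mo{\cL_Au-\cL_Bu}\le C|A-B|^{\theta/2}\Mo{\lambda u-\cL_Bu}.
$$
The same inequality with $(B,I)$ in place of $(A,B)$ gives $\Mo{\lambda u-\cL_Bu}\le C\Mo{\lambda u-\cL u}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:max}}

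Let $f=\lambda u-\cL u$. Since $\lambda u=g_\lambda\star f$, estimate \eqref{embed} follows from \eqref{g3} and Lemma \ref{lem:emb} with $\mu=\lambda$.

The set $\cK$ is a cube of side $1/d$ in $\bR^{d^2}$. Let $D_n$ be its grid of mesh $2^{-n}/d$, and put
$$
Y_n(x):=\max\bigl\{|\cL_Au(x)-\cL_Bu(x)|:A,B\in D_n,\ |A-B|\le2^{-n}/d\bigr\}.
$$
The maximum is over at most $C2^{nd^2}$ pairs. Bounding $Y_n^p$ by the sum of the $p$-th powers and using Proposition \ref{prop:pair}, we get
$$
\Mo{Y_n}\le C2^{nd^2/p}\,2^{-n\theta/2}\Mo f=C2^{-n\theta/4}\Mo f .
$$
We may assume $\delta\le1/d$. Choose $n$ with $2^{-n-1}<d\delta\le2^{-n}$. For $A\in\cK$, let $A_j\in D_j$ be obtained by rounding each entry down. Then $|A_j-A_{j-1}|\le2^{-j}/d$, and $|A-B|\le\delta$ implies $|A_n-B_n|\le2^{-n}/d$. Since $\cL_Au(x)$ is continuous in $A$,
$$
\sup_{A,B\in\cK,\ |A-B|\le\delta}|\cL_Au-\cL_Bu|\le Y_n+2\sum_{j>n}Y_j .
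$$
Taking norms proves \eqref{max}.\qed

\section{Proof of well-posedness and stability: Theorems \ref{thm:main} and \ref{thm:stab}}

We use the following general facts from \cite[Chapter 4]{EK}. In (F1), (F3) and (F4), all coefficients are bounded and continuous.
\begin{enumerate}[(F1)]
\item The martingale problem has a solution for every initial law \cite[Section 4.5]{EK}.
\item If any two solutions with a common initial law have the same one-time marginals, then they have the same law. A well-posed problem defines a strong Markov family \cite[Section 4.4]{EK}.
\item If each point has a neighborhood on which $\sigma$ agrees with a coefficient whose problem is well posed, then the problem for $\sigma$ is well posed \cite[Section 4.6]{EK}.
\item A process that solves the problem up to a stopping time can be continued to a solution for all times \cite[Section 4.5]{EK}.
\end{enumerate}

If $Z$ is a compound Poisson process, then \eqref{sde} is solved one jump at a time, and Theorem \ref{thm:main} is immediate. So let $Z=L+L'$, where $L$ satisfies Assumption \ref{H} and is not compound Poisson, and $L'$ is compound Poisson with rate $m\ge0$. Then $|\cG_Au-\cL_Au|\le2m\|u\|_{L_\infty}$.

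For $f\in C_b^\infty$ set
$$
R_\lambda f:=\lambda^{-1}g_\lambda\star f,\qquad \cE f:=\sup_{A\in\cK_\varepsilon}|(\cG_A-\cL)R_\lambda f| .
$$
The function $\cE f$ is bounded and Borel. For $\varepsilon\le1/(2d)$, Theorem \ref{thm:max} gives $\Mo{\cE f}\le C(\varepsilon^{\theta/4}+m/\lambda)\Mo f$. We fix $\varepsilon=\varepsilon(d,\theta,c_0)$ and $\lambda_0\ge1$, with $\lambda_0=1$ if $m=0$, so that
\begin{equation}\label{half}
\Mo{\cE f}\le\tfrac12\Mo f,\qquad \lambda\ge\lambda_0 .
\end{equation}

\subsection{Krylov-type estimate for coefficients near the identity}

\begin{prop}\label{prop:kry}
Let $X$ be c\`adl\`ag and adapted, and let $H$ be a progressively measurable process with values in $\cK_\varepsilon$. Suppose that $u(X_t)-\int_0^t\cG_{H_s}u(X_s)\,\dd s$ is a martingale for each $u\in C_b^\infty$. Then, for $\lambda\ge\lambda_0$ and bounded Borel $f$,
$$
S|f|\le C\Mo f,\qquad\text{where}\quad Sf:=\lambda\bE\int_0^\infty e^{-\lambda t}f(X_t)\,\dd t .
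$$
In particular, the probability measure $S$ is absolutely continuous.
\end{prop}

\begin{proof}
For $f\in C_b^\infty$, the martingale property with $u=R_\lambda f$ gives
\begin{equation}\label{dynkin}
Sf=\bE[g_\lambda\star f(X_0)]+\lambda\bE\int_0^\infty e^{-\lambda t}(\cG_{H_t}-\cL)R_\lambda f(X_t)\,\dd t .
\end{equation}
By \eqref{embed}, it follows that
\begin{equation}\label{one}
|Sf|\le C\Mo f+S(\cE f).
\end{equation}
To absorb the last term we need to know that some constant is finite. We arrange this by mollifying $S$. Let $\zeta_\delta\ge0$ be a standard mollifier supported in $B_\delta$, and put
$$
\Lambda_\delta:=\sup\bigl\{S(\zeta_\delta\star f):f\ge0\text{ bounded and Borel},\ \Mo f\le1\bigr\}.
$$
This is finite because $\zeta_\delta\star f\le C[f]_\delta$. By \eqref{basic} and a second mollification, the supremum is unchanged if we require $f\in C_b^\infty$.

Each operator $(\cG_A-\cL)R_\lambda$ commutes with translations, so
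$$
\cE(\zeta_\delta\star f)\le\zeta_\delta\star\cE f .
$$
Applying \eqref{one} to $\zeta_\delta\star f$ and using \eqref{half}, we get $\Lambda_\delta\le C+\Lambda_\delta/2$. Thus $\Lambda_\delta\le2C$. Letting $\delta\downarrow0$ proves the estimate for bounded continuous $f$.

By monotone approximation, $S\mathbf 1_O\le C\Mo{\mathbf 1_O}$ for open sets $O$. Since $\Psi$ is unbounded,
$$
\Mo{\mathbf 1_O}\le\sup_{r>0}\Bigl(1+\frac{\Psi(1/r)}\lambda\Bigr)^{-\gamma}\min\Bigl\{1,\frac{|O|}{|B_r|}\Bigr\}^{1/p}\longrightarrow0\qquad\text{as }|O|\to0 .
$$
Hence $S$ is absolutely continuous. For bounded Borel $f$, we have $\zeta_\delta\star|f|\to|f|$ boundedly and almost everywhere, and the estimate follows.
\end{proof}

\subsection{Uniqueness and stability for coefficients near the identity}

Let $\sigma_1,\sigma_2:\bR^d\to\cK_\varepsilon$ be Borel, and let $X^i$ solve the martingale problem for $\sigma_i$. For $\lambda\ge\lambda_0$, let $S_i$ be the law of $X^i_{T_\lambda}$, and set
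$$
\cE_if:=(\cG^{\sigma_i}-\cL)R_\lambda f,\qquad
\Theta:=\sup\bigl\{|S_1f-S_2f|:f\text{ bounded and Borel},\ \Mo f\le1\bigr\}.
$$
By Proposition \ref{prop:kry}, $\Theta$ is finite, and by absolute continuity the supremum may be taken over $f\in C_b^\infty$. By \eqref{basic}, $\TV{S_1-S_2}\le\Theta$. Identity \eqref{dynkin} gives
$$
S_1f-S_2f=\bE[g_\lambda\star f(X_0^1)]-\bE[g_\lambda\star f(X_0^2)]+(S_1-S_2)\cE_1f+S_2(\cE_1f-\cE_2f).
$$
Since $|\cE_1f|\le\cE f$, \eqref{half} bounds the third term by $\frac12\Theta\Mo f$. Absorbing it, we obtain
\begin{equation}\label{theta}
\Theta\le2\sup_{\substack{f\in C_b^\infty\\ \Mo f\le1}}\Bigl(\bigl|\bE[g_\lambda\star f(X_0^1)]-\bE[g_\lambda\star f(X_0^2)]\bigr|+C\Mo{\cE_1f-\cE_2f}\Bigr).
\end{equation}

\begin{prop}\label{prop:uni}
If $\sigma:\bR^d\to\cK_\varepsilon$ is Borel, then for each initial law the martingale problem for $\sigma$ has at most one solution in law.
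\end{prop}

\begin{proof}
Take $\sigma_1=\sigma_2=\sigma$ and equal initial laws in \eqref{theta}. Then $\Theta=0$ for every $\lambda\ge\lambda_0$. Uniqueness of Laplace transforms and right continuity show that $X^1_t$ and $X^2_t$ have the same law for all $t$. Now apply (F2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Suppose that (ii) holds. Taking $\sigma_1=A$, $\sigma_2=I$ and $x_1=x_2=0$ gives Assumption \ref{H} for $A\in\cK_\varepsilon$, with $\theta=\min\{\vartheta,1\}$. For other $A$ it holds after enlarging $c_0$, since the distance is at most $2$.

Suppose that (i) holds. Here $m=0$ and $\lambda_0=1$. By \eqref{max},
$$
\Mo{\cE_1f-\cE_2f}\le C\sup_x|\sigma_1-\sigma_2|^{\theta/4}\Mo f .
$$
If $h:=x_1-x_2\neq0$, put $z=\lambda/\Psi(1/|h|)$ and $k=\tau_hg_\lambda-g_\lambda$. We may assume $z\le1$. By \eqref{g3},
$$
\|k\|_{L_1}\le Cz^\kappa,\qquad \|\tau_{h'}k-k\|_{L_1}\le C\min\bigl\{z,\ \lambda/\Psi(1/|h'|)\bigr\}^\kappa .
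$$
So Lemma \ref{lem:emb} applies with $\mu=\lambda$ and $a=Cz^{\kappa/2}$. It gives
$$
|g_\lambda\star f(x_1)-g_\lambda\star f(x_2)|=|k\star f(x_2)|\le Cz^{\kappa/2}\Mo f .
$$
Inserting these bounds into \eqref{theta} proves (ii) with $\vartheta=\theta/16$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

(i) Fix $z\in\bR^d$. Choose $\rho>0$ such that $\sigma(z)^{-1}\sigma(x)\in\cK_\varepsilon$ for $|x-z|\le\rho$. Let $\sigma_z$ be the composition of $\sigma$ with the nearest point projection onto this closed ball.

A process $X$ solves the problem for $\sigma_z$ if and only if $\sigma(z)^{-1}X$ solves the problem for $y\mapsto\sigma(z)^{-1}\sigma_z(\sigma(z)y)$. The latter coefficient is continuous and takes values in $\cK_\varepsilon$. By (F1) and Proposition \ref{prop:uni}, the problem for $\sigma_z$ is well posed. Now apply (F3).

(ii) This follows from (i) and (F2).

(iii) Under the additional assumptions, $\rho$ can be chosen independently of $z$. Let $X$ be a weak solution from $x$, and let $\tau$ be its exit time from $B_\rho(x)$. Define
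$$
H_t=\sigma(x)^{-1}\sigma(X_{t-})\mathbf 1_{\{t\le\tau\}}+I\,\mathbf 1_{\{t>\tau\}},\qquad Y_t=\int_0^tH_s\,\dd Z_s .
$$
By It\^o's formula, Proposition \ref{prop:kry} applies to $Y$. Moreover, $X_t=x+\sigma(x)Y_t$ for $t\le\tau$. Since $\sigma$ and $\sigma^{-1}$ are bounded, $\Mo{f(x+\sigma(x)\,\cdot)}\le C\Mo f$. Thus, for bounded $f$ and $\lambda\ge\lambda_0$,
$$
\bE_x\int_0^\tau e^{-\lambda t}|f(X_t)|\,\dd t\le C\Mo f .
$$
Take $v\in C_b^\infty$ with $v\ge0$, $v(0)=0$ and $v=1$ outside $B_\rho$. The martingale property for $v(\cdot-x)$ gives $\bE_xe^{-\lambda\tau}\le C/\lambda$, uniformly in $x$. Fix $\lambda\ge\lambda_0$ so that this is at most $1/2$. Applying the strong Markov property at the successive exit times, we obtain
$$
\bE_x\int_0^\infty e^{-\lambda t}|f(X_t)|\,\dd t\le C\Mo f\sum_{n\ge0}2^{-n}.
$$
This proves (iii) for bounded $f$. Monotone convergence gives the general case.\qed

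\section{Proof of admissibility: Theorem \ref{thm:ex}}

Let $\pi_t$ be the law of $L_t$. It suffices to prove, after removing a compound Poisson part, that for some $t_0,\theta>0$,
\begin{equation}\label{fixed}
\TV{A_\#\pi_t-\pi_t}\le C|A-I|^\theta,\qquad A\in\cK,\ 0<t\le t_0 .
\end{equation}
Indeed, total variation distance is subadditive under convolution of probability measures. So \eqref{fixed} extends to all $t$ with the constant $C(1+t/t_0)$, and integration against $\lambda e^{-\lambda t}\,\dd t$ gives Assumption \ref{H}. The same subadditivity shows that \eqref{fixed} is preserved by independent sums.

\begin{lem}\label{lem:smooth}
Let $\pi$ be a probability measure such that $\int(1+|\xi|)|\hat\pi(\xi)|\,\dd\xi\le M$ and $\pi(\{|x|>s\})\le Ms^{-\alpha}$ for $s\ge1$, where $\alpha>0$. Then
$$
\TV{A_\#\pi-\pi}\le C(d,\alpha,M)\,|A-I|^{\alpha/(d+1+\alpha)},\qquad A\in\cK .
$$
\end{lem}

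\begin{proof}
The measure $\pi$ has a bounded Lipschitz density $q$. The density $q(A^{-1}x)/|\det A|$ of $A_\#\pi$ differs from $q(x)$ by at most $C|A-I|(1+|x|)$. Integrating separately over $B_s$ and its complement, we get the bound $C|A-I|s^{d+1}+Cs^{-\alpha}$. Take $s=|A-I|^{-1/(d+1+\alpha)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
(i) Each $\pi_t$ is a mixture of $\delta_0$ and uniform distributions on balls centered at $0$. For such a ball $B$ and $A\in\cK$,
$$
(1-d|A-I|)B\subset AB\subset(1+d|A-I|)B .
$$
Hence \eqref{fixed} holds for all $t>0$, with $\theta=1$ and $C=C(d)$.

(ii) The law of $Y_1$ satisfies the hypotheses of Lemma \ref{lem:smooth}, since $\operatorname{Re}\psi_Y(\xi)\ge c|\xi|^\alpha$ and $\bP(|Y_1|>s)\le Cs^{-\alpha}$. The variable $Y_s$ has the law of $s^{1/\alpha}Y_1$, and dilations commute with $A$. So the resulting bound holds for $Y_s$ with one constant for all $s\ge0$. Averaging over $s=S_t$ gives \eqref{fixed}.

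(iii) We may assume $\alpha\le1$. Remove the jumps of size greater than $1$. This changes $\psi$ by a bounded function. Since $\Psi$ is unbounded, the hypotheses still hold with other constants $c$ and $R_0$.

Now $\psi$ is smooth, so $\Psi(R)\le CR^\alpha$ for $R\le R_0$. Also $R^\alpha\le C\Psi(R)$ for $R\ge R_0$. Combining these with the scaling hypothesis, we get
$$
\Psi(R/s)\le Cs^{-\alpha}\Psi(R),\qquad R\ge R_0,\ s\ge1 .
$$
For $t\le t_0:=1/\Psi(R_0)$, choose $R\ge R_0$ with $t\Psi(R)=1$, and let $\pi$ be the law of $RL_t$. For $|\xi|\ge1$,
$$
|\hat\pi(\xi)|=e^{-t\operatorname{Re}\psi(R\xi)}\le e^{-c^2|\xi|^\alpha}.
$$
By \eqref{classical}, $\pi(\{|x|>s\})\le Ct\Psi(R/s)\le Cs^{-\alpha}$ for $s\ge1$. Lemma \ref{lem:smooth} therefore applies with constants independent of $t$, and \eqref{fixed} follows.
\end{proof}

\section{Proof of nonuniqueness: Theorem \ref{thm:counter}}

At small times, both noises are dominated by their largest jump. The position of the solution then records the value of $\sigma$ at the time of that jump. We choose $\sigma$ so that it reads this record and passes it on to the next larger jump.

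\subsection{The largest jump}

Call $\log(1/|y|)$ the \emph{depth} of a jump $y$, and let $\mathfrak m$ be the image of $\nu$ under this map. In case (a), $\mathfrak m=\sum_{k\ge1}\delta_k$. In case (b), $\mathfrak m(\dd u)=4\exp(-e^{-u})\,\dd u$. In both cases
\begin{equation}\label{depth}
\mathfrak m((-\infty,1))<\infty,\qquad 1\le\mathfrak m([u,u+1))\le4\quad\text{for }u\ge1 .
\end{equation}
Let $U_t$ be the least depth of a jump in $(0,t]$. Let $V_t=\sum_{s\le t}|\Delta Z_s|-e^{-U_t}$ be the total size of the other jumps.

\begin{lem}\label{lem:record}
Almost surely, $U_t\to\infty$ as $t\downarrow0$, and for all sufficiently small $t>0$,
$$
U_{t/2}\le U_t^2,\qquad V_t\le3\exp\bigl(-U_t-U_t^{1/3}\bigr).
$$
\end{lem}

\begin{proof}
Put $t_n=2^{-n}$, $a_n=t_n^{-9/8}$ and $b_n=t_n^{-1/2}$. The times and depths of the jumps form a Poisson process with intensity $\dd t\,\mathfrak m(\dd u)$. Consider the following events.
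\begin{enumerate}[(1)]
\item No jump in $(0,t_n]$ has depth less than $t_n^{-3/4}$.
\item Some jump in $(0,t_{n+1}]$ has depth at most $a_n$.
\item No two jumps in $(0,t_n]$ have depths in $[1,a_n+b_n]$ that differ by at most $b_n$.
\item The jumps in $(0,t_n]$ of depth greater than $a_n+b_n$ have total size at most $e^{-a_n-b_n}$.
\end{enumerate}
By \eqref{depth}, event (2) fails with probability at most $\exp(-ct_n^{-1/8})$. First moment bounds show that (1), (3) and (4) fail with probabilities at most $Ct_n^{1/4}$, $Ct_n^2a_nb_n=Ct_n^{3/8}$ and $Ct_n$, respectively. By the Borel--Cantelli lemma, almost surely all four events occur for all large $n$.

For such $n$ and $t\in[t_{n+1},t_n]$, we have $t_n^{-3/4}\le U_t\le a_n$. Hence $U_{t/2}\le a_{n+1}\le t_n^{-3/2}\le U_t^2$. By (3) and (4),
$$
V_t\le\sum_{j\ge1}e^{-U_t-jb_n}+e^{-a_n-b_n}\le3e^{-U_t-b_n}.
$$
Finally, $b_n=a_n^{4/9}\ge U_t^{1/3}$.
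\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

\textbf{Step 1.} Construction of the coefficient.

In case (a), let $\Gamma=I$, $\omega(x)=\sin(2\pi\log|x|)$ and $\beta=2\pi$. In case (b), let $\Gamma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $\omega(x)=\sin(4\arg x)$ and $\beta=4$. In both cases
\begin{equation}\label{omega}
|\nabla\omega(x)|\le\beta/|x|,\qquad \omega(e^{a\Gamma}y)=\sin(\beta a)\quad\text{for }a\in\bR,\ y\in\operatorname{supp}\nu\setminus\{0\}.
\end{equation}
Let $\chi:\bR\to[-1,1]$ be smooth and odd, with $\chi=1$ on $[1,\infty)$. Fix $\ell_0\ge8$ and put $\ell(x)=\log(e^{\ell_0}+|x|^{-1})$. Define
$$
\sigma(x)=\exp\Bigl(\frac{\chi(\ell(x)^3\omega(x))}{\ell(x)}\,\Gamma\Bigr),\qquad
\sigma_\pm(x)=\exp\Bigl(\pm\frac{\Gamma}{\ell(x)}\Bigr),
$$
with the value $I$ at $x=0$. These functions are continuous, and smooth away from $0$. They and their inverses have operator norm at most $2$. If $\ell_0$ is large, they take values in $\cK_\varepsilon$. Note that $\sigma(x)=\sigma_\pm(x)$ whenever $\pm\ell(x)^3\omega(x)\ge1$.

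\textbf{Step 2.} The sign of $\omega$ persists.

By (F1), there is a weak solution $X$ of \eqref{sde} with coefficient $\sigma_+$ and $X_0=0$. It satisfies $X_t=\sum_{s\le t}\sigma_+(X_{s-})\Delta Z_s$. Fix a path for which Lemma \ref{lem:record} holds. For small $t$, let $s\le t$ be the time of the largest jump in $(0,t]$, and put $y=\sigma_+(X_{s-})\Delta Z_s$. Then
\begin{equation}\label{close}
\tfrac12e^{-U_t}\le|y|\le2e^{-U_t},\qquad |X_t-y|\le2V_t\le6\exp\bigl(-U_t-U_t^{1/3}\bigr).
\end{equation}
In particular, $|\ell(X_t)-U_t|\le C$ for all small $t$. Apply this at times in $[s/2,s)$ and take the left limit at $s$. Since $U$ is nonincreasing and $U_s=U_t$,
$$
\ell(X_{s-})\le U_{s/2}+C\le2U_t^2 .
$$
Thus $a:=1/\ell(X_{s-})$ lies in $[1/(2U_t^2),1/8]$, and \eqref{omega} gives $\omega(y)=\sin(\beta a)\ge2a\ge U_t^{-2}$. By \eqref{omega} and \eqref{close},
$$
\omega(X_t)\ge U_t^{-2}-Ce^{-U_t^{1/3}}\ge\tfrac12U_t^{-2}
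$$
for small $t$. Consequently, almost surely $\ell(X_t)^3\omega(X_t)\ge1$ for all sufficiently small $t>0$.

\textbf{Step 3.} Two solutions.

By Step 2, the stopping time $\tau=\inf\{t\ge0:\sigma(X_t)\ne\sigma_+(X_t)\}$ is almost surely positive. Up to time $\tau$, the process $X$ solves the martingale problem for $\sigma$. By (F4), it can be continued to a solution $X^+$ for all times. Almost surely, $\omega(X^+_t)>0$ for all sufficiently small $t>0$.

The same argument with $\sigma_-$ gives a solution $X^-$ for $\sigma$, also started from $0$, such that almost surely $\omega(X_t^-)<0$ for all sufficiently small $t>0$. The laws of $X^+$ and $X^-$ are mutually singular.\qed

\end{document}
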